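\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newenvironment{pdeq}{\left\{\begin{aligned}}{\end{aligned}\right.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\SR}{\mathscr{S}}
\newcommand{\FT}{\mathscr{F}}
\newcommand{\hproj}{\mathcal{P}}
\newcommand{\GS}{\varGamma^{\mathrm{S}}}
\newcommand{\gS}{\gamma^{\mathrm{S}}}
\newcommand{\GT}{\varGamma^{\mathrm{TPS}}}
\newcommand{\gT}{\gamma^{\mathrm{TPS}}}
\newcommand{\Gp}{\varGamma^{\bot}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
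\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A heat kernel formula for the time-periodic Stokes fundamental solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Kyed's theorem on the time-periodic Stokes fundamental solution in dimension $n\geq2$. The purely periodic part is written as one integral of second derivatives of the heat kernel against a bounded weight. Its integrability and pointwise decay then follow by scaling.
\end{abstract}

\noindent\textbf{MSC2020:} Primary 35Q30, 35B10, 35A08, 76D07.\\
\noindent\textbf{Keywords:} Stokes equations, time-periodic, fundamental solution, heat kernel.

\section{Introduction}

The steady-state Stokes system in $\R^n$, $n\geq2$, has the classical fundamental solution
\begin{align*}
\GS_{ij}(x):=
\begin{pdeq}
&\frac{1}{2\omega_n}\Big(-\delta_{ij}\log|x|+\frac{x_ix_j}{|x|^2}\Big)&&\text{if }n=2,\\
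&\frac{1}{2\omega_n}\Big(\delta_{ij}\frac{|x|^{2-n}}{n-2}+\frac{x_ix_j}{|x|^n}\Big)&&\text{if }n\geq3,
\end{pdeq}
\qquad
\gS_j(x):=\frac{x_j}{\omega_n|x|^n},
\end{align*}
where $\omega_n$ is the area of the unit sphere; see \cite[IV.2]{Galdi}. That is,
\begin{align}\label{steady}
-\Delta\GS+\nabla\gS=I\,\delta_{\R^n},\qquad \Div\GS=0,
\end{align}
with $(\nabla\gS)_{ij}:=\partial_i\gS_j$ and the divergence taken column by column. This note concerns its counterpart for the system
\begin{align}\label{tps}
\begin{pdeq}
&\partial_tu-\Delta u+\nabla\mathfrak{p}=f&&\text{in }\R^n\times\R,\\
&\Div u=0&&\text{in }\R^n\times\R,\\
&u(x,t+\per)=u(x,t),
\end{pdeq}
\end{align}
in which the force $f$ has a given period $\per>0$ in time. \textsc{Kyed} \cite{Kyed16} posed \eqref{tps} on the group $G:=\R^n\times\torus$, where $\torus:=\R/\per\Z$. He called a pair $(\GT,\gT)\in\SR'(G)^{n\times n}\times\SR'(G)^n$ a fundamental solution if
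\begin{align}\label{fund}
\begin{pdeq}
&\partial_t\GT-\Delta\GT+\nabla\gT=I\,\delta_G,\\
&\Div\GT=0.
\end{pdeq}
\end{align}
Convolving such a pair with $f\in\SR(G)^n$ solves \eqref{tps}. Our purpose is to give a simple proof of the main theorem of \cite{Kyed16}, which we obtain in the following slightly stronger form.

\begin{thm}\label{main}
Let $n\geq2$. System \eqref{fund} has a solution
\begin{align}\label{decomp}
\GT=\GS\otimes1_\torus+\Gp,\qquad \gT=\gS\otimes\delta_\torus,
\end{align}
where $\Gp\in\SR'(G)^{n\times n}$ is a function with the properties
\begin{align}
&\forall q\in\Big(1,\frac{n+2}{n}\Big):\quad \Gp\in L^q(G)^{n\times n},\label{summ}\\
&\exists C=C(n)\ \forall r\in[1,\infty]\ \forall x\neq0:\quad \norm{\Gp(x,\cdot)}_{L^r(\torus)}\leq\frac{C\,\per}{|x|^n},\label{point}\\
&\forall q\in(1,\infty)\ \exists C>0\ \forall f\in\SR(G)^n:\quad \norm{\Gp*f}_{W^{2,1,q}(G)}\leq C\,\norm{f}_{L^q(G)}.\label{maxreg}
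\end{align}
\end{thm}

\begin{rem}
In \cite[Theorem 1.1]{Kyed16}, \eqref{summ} is stated for $q\in(1,\frac{n}{n-1})$, and the decay estimate for $r<\infty$ and $|x|\geq\varepsilon$, with a constant that may depend on $r$ and $\varepsilon$. As $\frac{n}{n-1}\leq\frac{n+2}{n}$, Theorem \ref{main} contains that result. The kernel $\Gp$ is the same as in \cite{Kyed16}, as \eqref{symbol} below shows. The range of $q$ in \eqref{summ} is due to \textsc{Eiter} and \textsc{Kyed} \cite{EiterKyed}.
\end{rem}

\begin{rem}\label{idea}
The proof rests on the formula
\begin{align}\label{formula}
\Gp(x,t)=\int_0^\infty\big(\sigma(t-s)-\sigma(t)\big)\,(\nabla\otimes\nabla-I\Delta)H_s(x)\dd s,
\end{align}
where $H_s$ is the heat kernel and $\sigma(t)\in[0,\per)$ is the remainder of $t$ modulo $\per$. The following motivation is not needed in the proof. Let $E_s$ be Oseen's fundamental tensor of the Stokes initial-value problem. For $0<t<\per$ one expects $\Gp$ to be the Riemann sum $\per\sum_{m\geq0}E_{t+m\per}$ minus the integral $\int_0^\infty E_s\dd s$. Euler's summation formula expresses such a difference through a sawtooth function and $\partial_sE_s$. Although $E_s$ contains the nonlocal Helmholtz projection, its derivative $-\partial_sE_s=(\nabla\otimes\nabla-I\Delta)H_s$ is just a polynomial times a Gaussian.
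\end{rem}

The proof in \cite{Kyed16} expands $\Gp$ in a Fourier series in time. Each coefficient is expressed by Hankel functions and a convolution with the Laplace fundamental solution. It is estimated region by region, with separate arguments for $n=2$, and the series is summed by means of the theorems of Parseval and Hausdorff--Young. Estimate \eqref{maxreg} is taken from \cite{Kyed14}, where a Euclidean multiplier theorem is combined with a transference principle for groups. Estimates of the individual coefficients by Hankel or Bessel functions also underlie \cite{EiterKyed}, which includes the Oseen system, and the bounds up to $x=0$ obtained for $n=2$ by \textsc{Hishida} and \textsc{Kyed} \cite{HishidaKyed}. With \eqref{formula}, both \eqref{summ} and \eqref{point} follow in all dimensions by taking norms under the integral sign. The only tool beyond elementary Fourier analysis in this note is the Marcinkiewicz multiplier theorem, and it is used for \eqref{maxreg} alone.

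The closest precedent for our argument is the improved decay of the nonstationary Stokes potential of a periodic force with vanishing mean, found for $n=3$ by \textsc{Kang}, \textsc{Miura} and \textsc{Tsai} \cite{KMT}. \textsc{Aoyama} \cite[Lemma 3.1(iii)]{Aoyama} gives a short proof of such an estimate by subtracting from $E_s$ its value at the midpoint of each period and bounding $\partial_sE_s$. Those results concern potentials of bounded, decaying forces. Formula \eqref{formula} turns the same cancellation into an identity for the kernel. The expression of $E_s$ by derivatives of the heat kernel is classical; see for example \cite[Section 2]{Aoyama}. Our proof of \eqref{maxreg} combines two standard ideas. One is the derivation of parabolic $L^q$ estimates from the Marcinkiewicz theorem. The other is a cut-off over many periods, the device behind transference theorems such as that of \textsc{de Leeuw} \cite{deLeeuw}.

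\section{Preliminaries}

We use the setting of \cite{Kyed16}. The operators $\partial_j$, $\nabla$, $\Delta$ and $\Div$ refer to $x$, and $I$ is the identity matrix. Repeated indices are not summed.

Functions on $G$ are identified with functions on $\R^n\times\R$ that are $\per$-periodic in $t$. The torus carries the normalized measure, so $\int_\torus h\dd t=\frac1\per\int_0^\per h\dd t$. The convolution $*$ and the norm $\norm{\cdot}_q$ of $L^q(G)$ are formed with its product with Lebesgue measure. The space $W^{2,1,q}(G)$ is the closure of $C_0^\infty(G)$ in the norm
$\norm{u}_q+\norm{\nabla u}_q+\norm{\nabla^2u}_q+\norm{\partial_tu}_q$,
which is equivalent to the norm used in \cite{Kyed16}. A cut-off in $x$ shows that it contains every smooth function for which this norm is finite.

The space $\SR(G)$ consists of the smooth functions on $G$ that decay rapidly in $x$ together with all derivatives, and $\SR'(G)$ is its dual. With $\tau_k:=\frac{2\pi}{\per}k$, the Fourier transform $\FT_G=\FT_{\R^n}\circ\FT_\torus$ is
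\begin{align*}
\FT_G[u](\xi,k):=\int_{\R^n}\int_\torus u(x,t)\,\e^{-ix\cdot\xi-i\tau_kt}\dd t\dd x,\qquad(\xi,k)\in\R^n\times\Z.
\end{align*}
It is extended to $\SR'(G)$ by duality. We have $\FT_\torus[\delta_\torus]=1$ and $\FT_\torus[1_\torus]=\delta_\Z$, where $1_\torus$ is the constant $1$ and $\delta_\Z$ is the indicator function of $\{0\}\subset\Z$.

Put $P(\xi):=I-\xi\otimes\xi/|\xi|^2$. The Helmholtz projection $\hproj$ is the operator on $L^2(\R^n)^n$ with symbol $P$. It acts on functions of $(x,t)$ at each fixed time, and therefore commutes with multiplication by functions of $t$. Since $\gS$ is minus the gradient of the fundamental solution of $-\Delta$, we have $\FT_{\R^n}[\gS]=-i\xi/|\xi|^2$. Together with \eqref{steady} this gives
\begin{align}\label{steadyFT}
\FT_{\R^n}[\nabla\gS]=I-P,\qquad\FT_{\R^n}[-\Delta\GS]=P.
\end{align}

For $s>0$ let $H_s(x):=(4\pi s)^{-n/2}\e^{-|x|^2/(4s)}$ and $K_s:=(\nabla\otimes\nabla-I\Delta)H_s$. Then $K_s(x)=s^{-1-n/2}K_1(x/\sqrt s)$, the entries of $K_1$ are polynomials times $\e^{-|x|^2/4}$, and $\FT_{\R^n}[H_s]=\e^{-s|\xi|^2}$. Hence
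\begin{align}\label{K}
|K_s(x)|\leq C(n)\,s^{-1-\frac n2}\,\e^{-|x|^2/(8s)},\qquad
\FT_{\R^n}[K_s](\xi)=|\xi|^2\e^{-s|\xi|^2}P(\xi).
\end{align}

Constants $C$ depend at most on $n$, $q$ and $\per$, and may change from line to line.

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma$ be the $\per$-periodic function with $\sigma(t)=t$ on $[0,\per)$. For $x\neq0$ we define $\Gp$ by \eqref{formula}, that is,
\begin{align}\label{def}
\Gp(x,t):=\int_0^\infty w_s(t)\,K_s(x)\dd s,\qquad w_s(t):=\sigma(t-s)-\sigma(t).
\end{align}

We begin with \eqref{point}. Since $|w_s|\leq\per$, the bound in \eqref{K} and the substitution $s=|x|^2\rho$ give
\begin{align*}
|\Gp(x,t)|\leq\per\int_0^\infty|K_s(x)|\dd s
\leq\frac{C(n)\,\per}{|x|^n}\int_0^\infty\rho^{-1-\frac n2}\,\e^{-1/(8\rho)}\dd\rho .
\end{align*}
The last integral is finite and $\torus$ has measure one, so \eqref{point} holds.

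Next we show \eqref{summ}. If $s<\per$, then $w_s=\per-s$ on $[0,s)$ and $w_s=-s$ on $[s,\per)$. Thus $\norm{w_s}_{L^q(\torus)}\leq C\min\{s,1\}^{1/q}$ for all $s>0$. By Minkowski's inequality and \eqref{K},
\begin{align}\label{mink}
\norm{\Gp}_q\leq\int_0^\infty\norm{w_s}_{L^q(\torus)}\norm{K_s}_{L^q(\R^n)}\dd s
\leq C\int_0^\infty\min\{s,1\}^{\frac1q}\,s^{-\frac n2(1-\frac1q)}\,\frac{\mathrm{d}s}{s}.
\end{align}
The right-hand side is finite if $0<\frac n2(1-\frac1q)<\frac1q$, that is, if $1<q<\frac{n+2}{n}$. This proves \eqref{summ}, and in particular $\Gp\in\SR'(G)^{n\times n}$.

To verify \eqref{fund}, we compute $\FT_G[\Gp]$. By \eqref{mink}, the integral \eqref{def} converges absolutely in $L^q(G)$ for these $q$. By \eqref{K}, $\int_0^\infty|\FT_G[w_sK_s](\xi,k)|\dd s$ is bounded uniformly in $(\xi,k)$. After pairing with a test function, Fubini's theorem therefore allows us to take the Fourier transform under the integral sign. Clearly $\FT_\torus[w_s](0)=0$. For $k\neq0$, integration by parts gives $\FT_\torus[\sigma](k)=-1/(i\tau_k)$, whence $\FT_\torus[w_s](k)=(1-\e^{-i\tau_ks})/(i\tau_k)$. For $k\neq0$ and $\xi\neq0$ we have
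\begin{align*}
\int_0^\infty\frac{1-\e^{-i\tau_ks}}{i\tau_k}\,|\xi|^2\e^{-s|\xi|^2}\dd s
=\frac{1}{i\tau_k}\Big(1-\frac{|\xi|^2}{|\xi|^2+i\tau_k}\Big)=\frac{1}{|\xi|^2+i\tau_k},
\end{align*}
and consequently
\begin{align}\label{symbol}
\FT_G[\Gp](\xi,k)=\frac{1-\delta_\Z(k)}{|\xi|^2+i\tau_k}\,P(\xi).
\end{align}
For the pair \eqref{decomp}, we obtain from \eqref{steadyFT} and \eqref{symbol}
\begin{align*}
\FT_G\big[(\partial_t-\Delta)\GT+\nabla\gT\big]=\delta_\Z P+(1-\delta_\Z)P+(I-P)=I.
\end{align*}
Moreover, $\Div\GT=0$ because $\Div\GS=0$ and $\xi^\top P(\xi)=0$. Hence \eqref{fund} holds.

Finally we prove \eqref{maxreg}. Let $q\in(1,\infty)$, $f\in\SR(G)^n$ and $u:=\Gp*f$. Derivatives of $u$ may be put on $f$, and \eqref{summ} holds for exponents arbitrarily close to $1$. So $u$ is smooth and, by Young's inequality, lies with all its derivatives in $L^p(G)$ for every $p\in(1,\infty)$. Put $f_\bot:=f-\int_\torus f\dd t$, so that $\norm{f_\bot}_q\leq2\norm{f}_q$. From \eqref{symbol} we read off
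\begin{align}\label{ueq}
(\partial_t-\Delta)u=\hproj f_\bot,\qquad\hproj u=u,\qquad\int_\torus u\dd t=0.
\end{align}
Fix $\chi\in C_0^\infty\big((-\per,2\per)\big)$ with $\chi=1$ on $[0,\per]$, and let $\chi_N(t):=\chi(t/N)$ for $N\in\mathbb{N}$. By \eqref{ueq}, the function $v:=\chi_Nu$ on $\R^n\times\R$ satisfies
\begin{align*}
(\partial_t-\Delta)v=\hproj g,\qquad g:=\chi_Nf_\bot+\chi_N'u.
\end{align*}
Now $v=u$ on $N$ full periods, both $v$ and $g$ vanish outside $3N$ periods, and $|\chi_N'|\leq C/N$. Lemma \ref{euclid} below thus yields
\begin{align*}
(N\per)^{\frac1q}\big(\norm{\partial_tu}_q+\norm{\nabla^2u}_q\big)
\leq C\,\norm{g}_{L^q(\R^{n+1})}
\leq C\,(3N\per)^{\frac1q}\Big(\norm{f}_q+\frac1N\norm{u}_q\Big)
\end{align*}
with $C$ independent of $N$. We divide by $(N\per)^{1/q}$ and let $N\to\infty$ to find
\begin{align*}
\norm{\partial_tu}_q+\norm{\nabla^2u}_q\leq C\,\norm{f}_q.
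\end{align*}
These two terms control the remaining ones. As $u(x,\cdot)$ has mean zero, we have $|u(x,t)|\leq\int_0^\per|\partial_tu(x,s)|\dd s$, and so $\norm{u}_q\leq\per\norm{\partial_tu}_q$. Taylor's formula
\begin{align*}
\partial_ju(x,t)=u(x+e_j,t)-u(x,t)-\int_0^1(1-\rho)\,\partial_j^2u(x+\rho e_j,t)\dd\rho
\end{align*}
then gives $\norm{\partial_ju}_q\leq2\norm{u}_q+\norm{\partial_j^2u}_q$. This proves \eqref{maxreg}.
\end{proof}

\begin{lem}\label{euclid}
Let $q\in(1,\infty)$. If $v\in L^2(\R^{n+1})^n$ and $g\in L^2(\R^{n+1})^n\cap L^q(\R^{n+1})^n$ satisfy $(\partial_t-\Delta)v=\hproj g$, then
\begin{align*}
\norm{\partial_tv}_{L^q(\R^{n+1})}+\norm{\nabla^2v}_{L^q(\R^{n+1})}\leq C(n,q)\,\norm{g}_{L^q(\R^{n+1})}.
\end{align*}
\end{lem}

\begin{proof}
Let $(\xi,\tau)$ be the variables dual to $(x,t)$, and let a hat denote the Fourier transform on $\R^{n+1}$. For $\xi\neq0$ put $\theta_j:=\xi_j/|\xi|$ and $a:=|\xi|^2/(|\xi|^2+i\tau)$. The equation reads $(|\xi|^2+i\tau)\widehat v=P\widehat g$ with $P=I-\theta\otimes\theta$, so
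\begin{align*}
\widehat{\partial_tv}=(1-a)\,P\,\widehat g,\qquad
\widehat{\partial_j\partial_lv}=-a\,\theta_j\theta_l\,P\,\widehat g.
\end{align*}
The entries of these multipliers are polynomials in $a,\theta_1,\dots,\theta_n$. Every such polynomial is bounded, since $|a|\leq1$ and $|\theta|=1$. Furthermore,
\begin{align*}
\xi_l\partial_{\xi_l}a&=2\theta_l^2\,a(1-a),&\tau\partial_\tau a&=-a(1-a),\\
\xi_l\partial_{\xi_l}\theta_j&=\theta_j(\delta_{jl}-\theta_l^2),&\tau\partial_\tau\theta_j&=0.
\end{align*}
By the product rule, the operators $\xi_l\partial_{\xi_l}$ and $\tau\partial_\tau$ map the set of these polynomials into itself. Each of the polynomials therefore satisfies \eqref{marcond}, and Lemma \ref{marc} gives the estimate.
\end{proof}

\begin{lem}[Marcinkiewicz]\label{marc}
Let $m$ be a bounded smooth function on $(\R\setminus\{0\})^d$ such that
\begin{align}\label{marcond}
(\zeta_{j_1}\partial_{\zeta_{j_1}})\cdots(\zeta_{j_l}\partial_{\zeta_{j_l}})\,m(\zeta)\ \text{ is bounded whenever }1\leq j_1<\dots<j_l\leq d.
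\end{align}
Then for each $q\in(1,\infty)$ there is a constant $A=A(m,q,d)$ with $\norm{\FT_{\R^d}^{-1}[m\widehat g\,]}_{L^q(\R^d)}\leq A\norm{g}_{L^q(\R^d)}$ for all $g\in L^2(\R^d)\cap L^q(\R^d)$.
\end{lem}

\begin{proof}
This is the classical multiplier theorem; see \cite[Corollary 6.2.5]{Grafakos} or \cite[Chapter IV, \S6]{Stein}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Aoyama}
K.~Aoyama.
\newblock On the large-distance asymptotic structure of time-periodic Navier-Stokes flows in 3D under forces with critical decay.
\newblock arXiv:2612.05483, 2026.

\bibitem{deLeeuw}
K.~de~Leeuw.
\newblock On $L_p$ multipliers.
\newblock {\em Ann. of Math. (2)}, 81:364--379, 1965.

\bibitem{EiterKyed}
T.~Eiter and M.~Kyed.
\newblock Estimates of time-periodic fundamental solutions to the linearized Navier-Stokes equations.
\newblock {\em J. Math. Fluid Mech.}, 20:517--529, 2018. arXiv:1610.09249.

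\bibitem{Galdi}
G.~P. Galdi.
\newblock {\em An introduction to the mathematical theory of the Navier-Stokes equations. Steady-state problems. 2nd ed.}
\newblock New York: Springer, 2011.

\bibitem{Grafakos}
L.~Grafakos.
\newblock {\em Classical Fourier analysis. 3rd ed.}
\newblock New York: Springer, 2014.

\bibitem{HishidaKyed}
T.~Hishida and M.~Kyed.
\newblock On the asymptotic structure of steady Stokes and Navier-Stokes flows around a rotating two-dimensional body.
\newblock arXiv:1809.03164, 2018.

\bibitem{KMT}
K.~Kang, H.~Miura, and T.-P. Tsai.
\newblock Asymptotics of small exterior Navier-Stokes flows with non-decaying boundary data.
\newblock {\em Comm. Partial Differential Equations}, 37:1717--1753, 2012. arXiv:1105.0414.

\bibitem{Kyed14}
M.~Kyed.
\newblock Maximal regularity of the time-periodic linearized Navier-Stokes system.
\newblock {\em J. Math. Fluid Mech.}, 16(3):523--538, 2014. arXiv:1308.5633.

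\bibitem{Kyed16}
M.~Kyed.
\newblock A fundamental solution to the time-periodic Stokes equations.
\newblock {\em J. Math. Anal. Appl.}, 437:708--719, 2016. arXiv:1505.04115.

\bibitem{Stein}
E.~M. Stein.
\newblock {\em Singular integrals and differentiability properties of functions.}
\newblock Princeton: Princeton University Press, 1970.

\end{thebibliography}

\end{document}
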